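\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CH}{\C{\mathrm H}}
\newcommand{\RH}{\R{\mathrm H}}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ri}{\mathrm i}
\newcommand{\JJ}{\mathrm J}
\newcommand{\di}{\partial}
\newcommand{\ah}{\hat a}
\newcommand{\sfP}{{\sf P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{The Singular Set of the d'Alembert Formula for Hopf Hypersurfaces}
\author{Claude}
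\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivey's d'Alembert formula turns two Legendrian submanifolds of the sphere at infinity into a Hopf hypersurface in $\CH^n$ with small Hopf principal curvature $\alpha$, wherever an independence condition holds. We show that the condition holds on a dense open set for every pair of $C^1$ Legendrian submanifolds, except when $\alpha=0$ and both have open pieces in the boundary of one totally geodesic $\RH^n$. For smooth data and $\alpha\ne0$, the Jacobian vanishes to order at most twice the corank, and this bound is sharp. For $\alpha=0$ we find all points where it vanishes to infinite order. As an application, we classify the submanifolds of codimension at least two whose tubes are Hopf.
\end{abstract}
\maketitle

\section*{Introduction}
Let $M$ be an oriented real hypersurface in complex hyperbolic space $\CH^n$, $n\ge2$, of holomorphic sectional curvature $-4$. Its {\em structure vector} is the tangent vector $W$ for which $\JJ W$ is the unit normal, and $M$ is {\em Hopf} if $W$ is everywhere principal. When $M$ is connected, the corresponding principal curvature $\alpha$ is constant \cite{KiSuh}. Extending work of Cecil and Ryan \cite{CR} in projective space, Montiel \cite{Montiel} showed that if $|\alpha|>2$ then, under a constant rank assumption, $M$ is locally a tube over a complex submanifold.

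The case of {\em small} $\alpha$, meaning $|\alpha|<2$, was treated by Ivey and Ryan \cite{IR} for $n=2$ and by Ivey \cite{Ivey} for all $n$. Here the data are two Legendrian submanifolds $N_1,N_2\subset S^{2n-1}$, and an explicit d'Alembert formula gives a map $\Psi$ into $\CH^n$. A twistor construction covering all values of $\alpha$ was later given by Cho, Kimura and Ortega \cite{CKO}.

The main theorem of \cite{Ivey} (Theorem 3 there) is conditional. It yields a Hopf hypersurface on the open set where an independence condition holds, that is, where $\Psi$ is an immersion, and this set could be empty. Ivey proves that the rank of $\Psi$ is at least $n$, records the expectation that the set is dense for {\em generic} pairs, and proposes a study of the singularities.

In this paper we remove the condition, with no genericity assumption. If $\alpha\ne0$, then $\Psi$ is an immersion on a dense open set for {\em every} pair, even of class $C^1$. If $\alpha=0$, the only exception occurs when $N_1$ and $N_2$ have open pieces in the boundary of the same totally geodesic $\RH^n$ (Theorem \ref{dense} below). For smooth data we obtain the optimal bound on the order of vanishing of the Jacobian when $\alpha\neq0$, and we identify its zeros of infinite order when $\alpha=0$ (Theorem \ref{order}). Away from these zeros, the singular set has locally finite measure in codimension one.

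Two rigidity results follow. First, a Hopf hypersurface with small $\alpha$ that has a single constant principal curvature on $W^\perp$ lies in a tube over $\RH^n$. Berndt's classification \cite{Berndt} gives this when all principal curvatures are constant. Second, a submanifold of codimension at least two with Hopf tubes is either complex or an open part of $\RH^n$. The closest earlier result that we know is Murphy's \cite{Murphy}, which concerns tubes with small $\alpha$ that form a singular Riemannian foliation of all of $\CH^n$.

We compute the rank of $\Psi$ in \S1 and state the main results in \S2. The smooth case is treated in \S3, using the cubic form of a Legendrian submanifold. In \S4 we handle $C^1$ data by showing that degeneracy forces $N_1$ to contain many circles. The applications are in \S5.

\section{The d'Alembert Map}
Put $m=n-1$, and give $\C^{n+1}$ the Hermitian form
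$$\langle z,w\rangle=-z_0\overline{w_0}+z_1\overline{w_1}+\dots+z_n\overline{w_n}.$$
Then $\CH^n$ is the quotient of the quadric $\langle z,z\rangle=-1$ by unit scalars, and $S^{2n-1}$ is the space of null lines. An $m$-dimensional submanifold of $S^{2n-1}$, of class at least $C^1$, is {\em Legendrian} if its local lifts $a$ to the null cone satisfy $\langle da,a\rangle=0$. Subscripts on $a$ will denote derivatives in local coordinates. Taking the exterior derivative of this equation (as a distribution, in the $C^1$ case) shows that
$$g_{ij}=\langle a_i,a_j\rangle$$
is real. The Hermitian form is positive definite on $a^\perp/\C a$, so $g$ is positive definite and the $a_i$ give a complex basis of that space.

A {\em real form} is the real span $\F$ of a complex basis of $\C^{n+1}$ whose inner products are real. The null lines meeting $\F\setminus\{0\}$ make up a Legendrian $m$-sphere, called an {\em $\R$-sphere}. It is the ideal boundary of a totally geodesic $\RH^n$.

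Let $N_1,N_2$ be Legendrian, with local lifts $a(x)$ and $b(y)$. We use Latin indices for $x$ and Greek indices for $y$. On
$$P=\{(p,q)\in N_1\times N_2: p\ne q\}$$
the function $\zeta=\langle a,b\rangle$ has no zeros. Let $\sfP$ be orthogonal projection onto the positive definite space $E=\{a,b\}^\perp$, and define
\begin{equation}\label{Omega}
\Omega_{i\beta}=\di_i\di_\beta\log\zeta=\frac{\langle \sfP a_i,\sfP b_\beta\rangle}{\zeta}.
\end{equation}
This is an invertible complex matrix, which we regard as a bilinear form on $T_pN_1\times T_qN_2$. It does not depend on the lifts. For any real $\phi$, put
$$H_\phi=\im(e^{\ri\phi}\Omega),\qquad D_\phi=\det H_\phi,\qquad \Theta=H_0=\im\Omega .$$

Now let $\alpha=2\sin\phi$ with $|\phi|<\pi/2$. The d'Alembert map $\Psi:P\times\R\to\CH^n$ sends $(p,q,u)$ to the line through $z=A+B$, where
\begin{equation}\label{dalembert}
A=\frac{e^{u}\,a}{\sqrt{2|\zeta|\cos\phi}},\qquad
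B=-\frac{\zeta}{|\zeta|}\,\frac{e^{-u-\ri\phi}\,b}{\sqrt{2|\zeta|\cos\phi}} .
\end{equation}
A change of lifts only translates $u$; to be definite, one may use lifts with first coordinate $1$. We have $\langle A,B\rangle=-e^{\ri\phi}/(2\cos\phi)$. It follows that $\langle z,z\rangle=-1$, that $W=e^{\ri\phi}B-e^{-\ri\phi}A$ is a unit vector orthogonal to $z$, and that
\begin{equation}\label{AB}
2\cos\phi\,A=e^{\ri\phi}z-W,\qquad 2\cos\phi\,B=e^{-\ri\phi}z+W .
\end{equation}
Thus $A$ and $B$ are multiples of the generalized Gauss maps of \cite{Ivey}. The integral manifold $R$ in the main theorem of that paper is the bundle of unitary frames of $E$ over $P\times\R$, and its independence condition says that $\Psi$ is an immersion.

The Hopf property and its converse in the next proposition are due to Ivey. We include the proof because we need the accompanying formulas, also for $C^1$ data.

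\begin{prop}\label{basic}
{\rm(i)} The corank of $d\Psi$ at $(p,q,u)$ equals that of $H_\phi$ at $(p,q)$.

{\rm(ii)} Where $\Psi$ is an immersion, its image is a Hopf hypersurface with Hopf principal curvature $\alpha$. If $\kappa$ is a principal curvature on $W^\perp$ at some point, then $D_{\phi-2\tau}=0$ there, where $\tau=\arg(\kappa+\ri e^{\ri\phi})$.

{\rm(iii)} Every smooth Hopf hypersurface with this $\alpha$ arises locally in this way.
\end{prop}

\begin{proof}
Since $\langle dA,A\rangle=\langle dB,B\rangle=0$ and $\langle A,B\rangle$ is constant, we may write
$$dA=(\rho+\ri\sigma)A+\xi,\qquad dB=(-\rho+\ri\sigma)B+\eta,$$
where $\rho,\sigma$ are real 1-forms and $\xi,\eta$ are $E$-valued. The forms $\xi$ and $\eta$ are nonzero multiples of $\sfP\,da$ and $\sfP\,db$, so their images $L_1,L_2$ are Lagrangian in $E$. With $\omega=-\rho\sec\phi$ and $\chi=\sigma+\rho\tan\phi$, we compute
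\begin{equation}\label{dzdW}
\begin{aligned}
dz&=\ri\chi z+\omega W+\xi+\eta,\\
dW&=\omega z+\ri(\chi+\alpha\omega)W-e^{-\ri\phi}\xi+e^{\ri\phi}\eta .
\end{aligned}
\end{equation}
Because $\omega(\di_u)\ne0$, the kernel of $d\Psi$ is isomorphic to $L_1\cap L_2$. By \eqref{Omega},
$$e^{\ri\phi}\Omega(v,w)=-2\cos\phi\,\langle\xi(v),\eta(w)\rangle .$$
As $L_2$ is Lagrangian, $\xi(v)\in L_2$ if and only if $H_\phi(v,\cdot)=0$. This proves (i).

By \eqref{dzdW}, $\ri W$ is a unit normal. It is of class $C^1$, so the immersed part of the image is locally a $C^2$ hypersurface. Its shape operator $-\nabla(\ri W)$ is
$$\omega W+\xi+\eta\ \longmapsto\ \alpha\omega W+\ri e^{-\ri\phi}\xi-\ri e^{\ri\phi}\eta .$$
Hence $W$ is principal with curvature $\alpha$. If $\xi(v)+\eta(w)\neq0$ is an eigenvector with eigenvalue $\kappa$, then $e^{-2\ri\tau}\xi(v)=-\eta(w)$. Thus $v\ne0$ and $H_{\phi-2\tau}(v,\cdot)=0$, which proves (ii).

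For (iii), lift the hypersurface and its structure vector to $z$ and $W$, and define $A,B$ by \eqref{AB}. The Hopf condition says that \eqref{dzdW} holds modulo $E=\{z,W\}^\perp$ for some real 1-forms $\chi,\omega$. This gives $\langle dA,A\rangle=\langle dB,B\rangle=0$. So the maps $[A],[B]$ into $S^{2n-1}$ are tangent to the contact planes, and have rank at most $m$. The $E$-component of $dz=dA+dB$ maps onto $E$, so both ranks equal $m$. The images are therefore locally Legendrian, and the hypersurface factors through the corresponding map $\Psi$ by a local diffeomorphism.
\end{proof}

For $n=2$, a rank criterion of a different form appears at the end of \S4 in the arXiv version of \cite{Ivey}. We do not use it.

\section{The Singular Set}
By Proposition \ref{basic}, the independence condition fails exactly over $\Sigma\times\R$, where
$$\Sigma=\{D_\phi=0\}\subset P .$$
In the statements about $D_\phi$ below, $\phi$ may be any real number. This extra generality will be used in \S5.

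\begin{theorem}\label{dense}
Let $N_1,N_2$ be Legendrian submanifolds of class $C^1$, and let $X\subset N_1$, $Y\subset N_2$ be disjoint nonempty open subsets. Then $D_\phi$ vanishes identically on $X\times Y$ if and only if $\sin\phi=0$ and $X\cup Y$ lies in an $\R$-sphere.

Consequently, for $|\alpha|<2$ the map $\Psi$ is a Hopf immersion on a dense open set, unless $\alpha=0$ and some $\R$-sphere contains nonempty open subsets of both $N_1$ and $N_2$.
\end{theorem}

In the exceptional case, \eqref{dalembert} maps $X\times Y\times\R$ into the $\RH^n$ bounded by the $\R$-sphere.

A smooth Legendrian submanifold has {\em infinite contact} at $p$ with the $\R$-sphere of a real form $\F$ if some lift has all its Taylor coefficients at $p$ in $\F$. At a given point there is at most one such $\R$-sphere, because $\R$-spheres are closed, connected and real analytic.

\begin{theorem}\label{order}
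Let $N_1,N_2$ be smooth, and let $H_\phi$ have corank $k\ge1$ at $(p,q)\in P$.

{\rm(a)} If $\sin\phi\ne0$, then $D_\phi$ vanishes at $(p,q)$ to order at most $2k$. For each such $\phi$ and each $k\le n-1$, there is a pair for which the order is exactly $2k$.

{\rm(b)} The function $D_0$ vanishes to infinite order at $(p,q)$ if and only if some $\R$-sphere has infinite contact with $N_1$ at $p$ and with $N_2$ at $q$.
\end{theorem}

We prove Theorem \ref{order} in \S3 and Theorem \ref{dense} in \S4. First we deduce a bound on the size of $\Sigma$. Let $\Sigma_\infty$ be the closed set of pairs described in (b) if $\alpha=0$, and the empty set otherwise.

\begin{cor}\label{size}
Let $N_1,N_2$ be smooth and $|\alpha|<2$. Near any point outside $\Sigma_\infty$, the set $\Sigma$ lies in finitely many smooth hypersurfaces of $P$ and has finite $(2n-3)$-dimensional Hausdorff measure. Moreover, $\Sigma$ has positive measure in $P$ if and only if $\alpha=0$ and some $\R$-sphere meets each of $N_1,N_2$ in a set of positive measure.
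\end{cor}

\begin{proof}
The first assertion is a known property of zeros of finite order (cf.\ \cite{Bar}), and we recall the argument. If $D=D_\phi$ has order $r$ at a point, choose coordinates in which none of the pure derivatives $\di_i^rD$ vanishes on a small cube. Each zero in the cube lies on one of the hypersurfaces $\{\di_1^lD=0,\ \di_1^{l+1}D\ne0\}$, $0\le l<r$. By Rolle's theorem, a segment parallel to an axis contains at most $r$ zeros. The area formula, applied to the coordinate projections, then bounds the measure.

So $\Sigma\setminus\Sigma_\infty$ is a null set. Let $\alpha=0$, and let $E_i(\Sph)\subset N_i$ be the closed set of points of infinite contact with an $\R$-sphere $\Sph$. For fixed $i$ these sets are pairwise disjoint, so only countably many have positive measure. Suppose that for every $\Sph$ one of $E_1(\Sph),E_2(\Sph)$ is null. Then almost every slice $\Sigma_\infty\cap(\{p\}\times N_2)$ is null, and hence so is $\Sigma_\infty$.

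Conversely, $N_i$ is tangent to $\Sph$ at almost every point of $N_i\cap\Sph$, and \eqref{Omega} shows that $\Theta=0$ at any pair of such points.
\end{proof}

\begin{remark}
The dimension $2n-3$ cannot be lowered. Let $N_1,N_2$ be compact and disjoint, and let $\alpha\ne0$. For lifts with first coordinate $1$ we have $\re\zeta<0$, so $\log(-\zeta)$ is globally defined and the 2-form $\sum (H_\phi)_{i\beta}\,dx^i\wedge dy^\beta$ is exact. By Stokes' theorem its $m$th power, which is not identically zero, changes sign on the orientation cover of $N_1\times N_2$. Thus $\Sigma$ separates some connected open set, and has positive $(2n-3)$-dimensional measure.
\end{remark}

\section{Cubic Forms and the Order of Vanishing}
\subsection{The Heisenberg Projection}\label{heis}
Put $\ah=a/\zeta$. This is a lift of $N_1$, depending on the parameter $y$, which satisfies $\langle\ah,b\rangle=1$. Choose orthonormal real linear combinations $\epsilon_1,\dots,\epsilon_m$ of the $b_\beta$, with coefficients depending only on $y$, and define
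$$Z=U+\ri V=e^{\ri\phi}\big(\langle\ah,\epsilon_1\rangle,\dots,\langle\ah,\epsilon_m\rangle\big),$$
where $U,V$ take values in $\R^m$. For fixed $y$, this is the restriction to $N_1$ of a smooth map $S^{2n-1}\setminus\{[b(y)]\}\to\C^m$ which is an isomorphism on each contact plane.

The $x$-derivatives of $\ah$ and the differences $\ah(x)-\ah(x')$ lie in $b^\perp$. Their inner products therefore equal the standard Hermitian products of the corresponding derivatives and differences of $Z$. In particular,
\begin{equation}\label{lag}
U_i\cdot V_j=U_j\cdot V_i,
\end{equation}
where the dot is the bilinear scalar product. For a vector $e$ tangent to $N_1$, write $V_e=\sum e^iV_i$, and so on. Since $\di_i\langle\ah,b_\beta\rangle=\Omega_{i\beta}$, the vectors $V_e$ and $H_\phi(e,\cdot)$ differ by an invertible real matrix.

For the rest of \S3, assume that $N_1,N_2$ are smooth. The {\em cubic form} of the lift $a$ is
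$$C_{ijk}=\im\langle a_{ij},a_k\rangle .$$
It is totally symmetric because $g$ is real. Replacing $a$ by $\lambda a$, with $\psi=\arg\lambda$, replaces $C_{ijk}$ by $|\lambda|^2(C_{ijk}+\psi_ig_{jk}+\psi_jg_{ik}+\psi_kg_{ij})$. So, with $\theta=\arg\zeta$, the cubic form of $\ah$ is $|\zeta|^{-2}T$, where
\begin{equation}\label{T}
T_{ijk}=C_{ijk}-\theta_ig_{jk}-\theta_jg_{ik}-\theta_kg_{ij}.
\end{equation}
In terms of $Z$, this cubic form is $V_{ij}\cdot U_k-U_{ij}\cdot V_k$. Using \eqref{lag}, we find that for any vector field $e(x,y)$ tangent to $N_1$,
\begin{equation}\label{Tee}
|\zeta|^{-2}\,T(e,e,\di_k)=\di_k(V_e)\cdot U_e-V_e\cdot\di_k(U_e).
\end{equation}
On the other hand, $C$ and $g$ do not depend on $y$, so
\begin{equation}\label{dT}
\di_\beta T_{ijk}=-\Theta_{i\beta}\,g_{jk}-\Theta_{j\beta}\,g_{ik}-\Theta_{k\beta}\,g_{ij}.
\end{equation}

Center the coordinates at $(p,q)$ and replace all functions by their Taylor series. Then \eqref{lag}--\eqref{dT} are identities over the integral domain $\RR=\R[[x,y]]$, valid for all $e\in\RR^m$. Let $\ord$ denote the lowest degree occurring in a series, or in the components of a vector. Since $g$ is positive definite at the origin,
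\begin{equation}\label{gee}
\ord g(e,e)=2\ord e .
\end{equation}

\subsection{The Case $\sin\phi\ne0$}
\begin{lemma}\label{plus2}
If $\sin\phi\ne0$, then $\ord H_\phi(e,\cdot)\le\ord e+2$ for every nonzero $e\in\RR^m$.
\end{lemma}

\begin{proof}
Let $l=\ord e$, and suppose that $\ord H_\phi(e,\cdot)\ge l+3$. Then $\ord V_e\ge l+3$, and \eqref{Tee} gives $\ord T(e,e,\cdot)\ge2l+2$. By \eqref{dT},
$$3g(e,e)\,\Theta(e,\di_\beta)=3T(e,e,\di_\beta e)-\di_\beta\big(T(e,e,e)\big),$$
and the right-hand side has order at least $3l+1$. By \eqref{gee}, $\ord\Theta(e,\cdot)\ge l+1$. But $H_\phi=\cos\phi\,\Theta+\sin\phi\re\Omega$, so $\ord\Omega(e,\cdot)\ge l+1$ as well. This is impossible, because $\Omega$ is invertible at the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}(a)]
The function $\ord$ extends to a discrete valuation on the fraction field of $\RR$; let $\mathcal O$ be its valuation ring. By the Smith normal form, there are $G_1,G_2\in GL_m(\mathcal O)$ such that $G_1H_\phi G_2$ is diagonal, with entries $d_1,\dots,d_m$. The $j$th row $e$ of $G_1$ satisfies $\ord H_\phi(e,\cdot)=\ord e+\ord d_j$. Clearing denominators and applying Lemma \ref{plus2}, we get $\ord d_j\le2$.

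Modulo the maximal ideal of $\mathcal O$, the matrix $H_\phi$ equals its value at the origin. So exactly $k$ of the $d_j$ have positive order, and $\ord D_\phi\le2k$.

To see that the bound is attained, write the Hermitian form on $\C\oplus\C^m\oplus\C$ as $-z_0\overline{w_n}+z'\cdot\overline{w'}-z_n\overline{w_0}$. Choose Lagrangian subspaces $L_1,L_2\subset\C^m$ with $\dim(e^{\ri\phi}L_1\cap L_2)=k$. Then
$$a=(1,x,\tfrac12|x|^2),\quad x\in L_1,\qquad b=(\tfrac12|y|^2,y,1),\quad y\in L_2,$$
are Legendrian, and $\zeta=-1+x\cdot\bar y-\frac14|x|^2|y|^2$. Thus $\log(-\zeta)=-x\cdot\bar y$ up to terms of order four. So $H_\phi$ has corank $k$ at the origin and has no linear terms, which forces $\ord D_\phi\ge2k$.
\end{proof}

\subsection{The Case $\phi=0$}
Assume now that $\phi=0$ and that $D_0=0$ in $\RR$. Then the module
$$K=\{e\in\RR^m:\Theta(e,\cdot)=0\}=\{e\in\RR^m:V_e=0\}$$
is nonzero. By \eqref{Tee} and polarization,
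\begin{equation}\label{TKK}
T(e,e',\cdot)=0\qquad\text{for all }e,e'\in K .
\end{equation}
We will show that $T=0$. The first step is that, as $y$ varies, the kernel of $\Theta$ sweeps out a Zariski dense set of directions.

\begin{lemma}\label{zariski}
If a homogeneous polynomial $\Pi(v)$ in $v=(v_1,\dots,v_m)$, with coefficients in $\R[[x]]$, satisfies $\Pi(e)=0$ for all $e\in K$, then $\Pi=0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a counterexample of least degree; this degree is positive. Take $e\in K$ nonzero. Differentiating $T(e,e,\cdot)=0$ and using \eqref{dT} gives
$$2T(e,\di_\beta e,\cdot)=g(e,e)\,\Theta(\cdot,\di_\beta).$$
Work over the fraction field of $\RR$, and let $j$ be the dimension of the span of $K$. The linear map $v\mapsto T(e,v,\cdot)$ kills $K$, by \eqref{TKK}. It sends the span of the $\di_\beta e$ onto a space of dimension $\operatorname{rank}\Theta=m-j$. Hence $K$ and the $\di_\beta e$ together span everything.

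The differential of $\Pi$ at $e$ kills $K$, since $\Pi$ vanishes on $K$. It kills each $\di_\beta e$, since the coefficients of $\Pi$ do not involve $y$. So every $\di\Pi/\di v_i$ vanishes at all nonzero $e\in K$, and by homogeneity on all of $K$. This contradicts the minimality of the degree.
\end{proof}

Next we show that the pair $(N_1,N_1)$ is also degenerate. Let $f(x,x')=\langle a(x),a(x')\rangle$, write $\di_j'$ for $\di/\di x'^j$, and define
$$G_{ij}=\im\big[\bar f^{\,2}(f\,\di_i\di'_jf-\di_if\,\di'_jf)\big]=|f|^4\,\di_i\di_j'\arg f .$$
The first expression shows that $\Delta=\det G$ lies in $\R[[x,x']]$. Replacing $a$ by $\lambda a$ multiplies $G$ by $|\lambda(x)\lambda(x')|^4$.

\begin{lemma}\label{twopoint}
$\Delta=0$.
\end{lemma}

\begin{proof}
Let $e\in K$ be nonzero, and let $x'=x+se+\cdots\in\RR[[s]]^m$ be its formal flow, with $y$ as a parameter. We first show that $\Delta(x,x')=0$ for this $x'$. For this purpose we may compute $f$ and $G$ with the lift $\ah$. A prime on $Z$, $U$, $V$ or their derivatives will denote evaluation at $x'$.

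Since $V_e=0$, we have $V'=V$. By the chain rule, the $V_i$ and the $V_j'$ generate the same module $\mathcal M$ over $\RR[[s]]$. By \eqref{lag}, both $U_e$ and $(U_e)'$ are orthogonal to $\mathcal M$. The chord $w=Z-Z'$ is real, vanishes at $s=0$, and satisfies $\di_sw=-(U_e)'$. As the $V_i$ do not involve $s$, it follows that $w$ is also orthogonal to $\mathcal M$. Therefore
$$\di_if=-Z_i\cdot\bar w=-U_i\cdot w,\qquad \di'_jf=w\cdot\overline{Z'_j}=w\cdot U'_j$$
are real along the flow. So is $f$, since it vanishes at $s=0$ and has real $s$-derivative. Finally $\di_i\di_j'f=Z_i\cdot\overline{Z_j'}$, so
$$\sum_ie^iG_{ij}=f^3\im\big(U_e\cdot\overline{Z_j'}\big)=-f^3\,U_e\cdot V_j'=0 .$$
Hence $\Delta(x,x')=0$.

Suppose that $\Delta\neq0$. Expand $\Delta(x,x+v)$ in powers of $v$, and let $\Pi(v)$ be the lowest nonzero homogeneous part, of degree $r$. The coefficient of $s^r$ in $\Delta(x,x')$ is $\Pi(e)$. Thus $\Pi$ vanishes on $K$, contrary to Lemma \ref{zariski}.
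\end{proof}

The next lemma says that $C$ has no trace-free part. This is a CR version of the classical condition that characterizes quadrics by their Fubini--Pick form; compare the CR-umbilical submanifolds of \cite{BB}. The proof is a weighted degeneration, modelled on that of a projective surface to Cayley's ruled cubic. Let $\K$ be the fraction field of $\R[[x]]$.

\begin{lemma}\label{cayley}
The quadratic form $g(v,v)$ divides $C(v,v,v)$ in $\K[v]$.
\end{lemma}

\begin{proof}
This is trivial for $m=1$, so let $m\ge2$. Then $g(v,v)$ is squarefree. By the Nullstellensatz, it suffices to show that $C(v,v,v)$ vanishes on the null cone of $g$ over the algebraic closure $\overline\K$. Suppose that it does not vanish at a null vector $v^0$.

Let $\cA,\cB\in\overline\K[[\xi,\xi']]$ be the expansions of the real and imaginary parts of $f(x+\xi,x+\xi')$, and put $v=\xi-\xi'$. The series $\cA$ is symmetric in $\xi,\xi'$ and vanishes to second order along $\xi=\xi'$. Differentiating $\langle da,a\rangle=0$ twice gives
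$$\cA=-\tfrac12g(v,v)+O(3),\qquad \cB=-\tfrac16C(v,v,v)+O(4),$$
where $O(k)$ denotes terms of degree at least $k$ in $\xi,\xi'$. Also,
\begin{equation}\label{GAB}
G_{ij}=(\cA^2+\cB^2)^2\,\di_i\di_j'\arctan(\cB/\cA).
\end{equation}
The right-hand side is a quartic polynomial in $\cA,\cB$ and their derivatives, with one $\di_i$ and one $\di'_j$ in each term. The vanishing of its determinant is unaffected by a change of coordinates over $\overline\K$ applied to both $\xi$ and $\xi'$.

Choose linear coordinates in which $v^0$ is the first basis vector and
$$-\tfrac12g(v,v)=\cA_0:=v_1v_2+v_3^2+\dots+v_m^2 .$$
Give $\xi_1,\xi_1'$ weight $2$, give $\xi_2,\xi_2'$ weight $4$, and give the other variables weight $3$. All terms of $\cA$ and $\cB$ have weight at least $6$. The parts of weight $6$ are
$$\cA_0+c'v_1^2(\xi_1+\xi_1')\qquad\text{and}\qquad \cB_0:=c\,v_1^3,$$
where $c\ne0$. Using $\xi_2+c'\xi_1^2$ as a new second coordinate, we may assume that $c'=0$. The part of lowest possible weight in the equation $\det G=0$ then says that \eqref{GAB} is also singular for $\cA_0,\cB_0$.

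In other words, the Hessian in $v$ of $h(t)$ is singular, where $t=v_1^3/\cA_0$ and $h'(t)=c/(1+c^2t^2)$. This Hessian is $h'\operatorname{Hess}t+h''\,dt\otimes dt$. Since $t$ is homogeneous of degree one, $dt(v)=t$ and $v$ lies in the kernel of $\operatorname{Hess}t$. In the basis $v,\di_2,\dots,\di_m$, the determinant is therefore
$$t^2\,h''\,(h')^{m-1}\det(t_{jk})_{2\le j,k\le m}.$$
Where $v_3=\dots=v_m=0$, the last matrix is diagonal, with entries $2v_1^2/v_2^3$ and $-2v_1/v_2^2$. So no factor vanishes identically, and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}(b)]
If the Taylor coefficients of $a$ and $b$ lie in one real form, then the series $\zeta$ is real, so $\Theta=0$ in $\RR$.

Conversely, suppose that $D_0=0$ in $\RR$. By Lemma \ref{cayley} and \eqref{T}, we have $T(v,v,v)=g(v,v)\,\ell(v)$ for a linear form $\ell$ over the fraction field of $\RR$. For a nonzero $e\in K$, equation \eqref{TKK} becomes
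$$g(e,e)\,\ell+2\ell(e)\,g(e,\cdot)=0 .$$
Evaluating on $e$ gives $\ell(e)=0$, and then $\ell=0$. So $T=0$, and \eqref{dT} gives $\Theta=0$.

Now take $\ah(x,0)$ as the lift $a$, and rescale $b$ so that $\zeta(0,y)=1$. Then $\zeta(x,0)=1$ too, and the cubic form of $a$ is zero. Since $a_{ij}\in b(0)^\perp$, we can write
$$a_{ij}=\sum_k\Gamma_{ij}^ka_k+\mu_{ij}\,b(0).$$
Pairing with the $a_l$ shows that the $\Gamma^k_{ij}$ are real, and pairing with $a$ gives $\mu_{ij}=-g_{ij}$. By induction, the real span of the Taylor coefficients of $a$ is the real form $\F$ spanned by $a(0)$, the $a_k(0)$, and $b(0)$.

Finally, $\theta=\arg\zeta$ vanishes when $x=0$ and when $y=0$, and its mixed derivatives $\Theta_{i\beta}$ are zero. Hence the series $\zeta$ is real. Each Taylor coefficient of $b$ thus has real inner product with all of $\F$, and so lies in $\F$.
\end{proof}

\section{Legendrian Submanifolds of Class $C^1$}
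For $C^1$ data the cubic form is not defined, and we argue geometrically. Suppose that $H_\phi$ has constant corank $j\ge1$ on a product $X\times Y\subset P$ of coordinate balls. Let $K(x,y)\subset T_xN_1$ be the space of vectors $v$ with $H_\phi(v,\cdot)=0$. The map $Z$ of \S\ref{heis} is still defined and satisfies \eqref{lag}. The first lemma is the classical argument that developable graphs are ruled (cf.\ \cite{HN}).

\begin{lemma}\label{ruled}
Fix $y\in Y$. Then $K(\cdot,y)$ is tangent to a foliation of $X$ whose leaves are mapped by $Z$, locally, onto open subsets of real affine $j$-planes. If $X$ is of class $C^r$, $r\geq1$, then $K(\cdot,y)$ is a $C^r$ subbundle of $TS^{2n-1}|_X$.
\end{lemma}

\begin{proof}
The map $V$ is of class $C^r$ and has constant rank, with kernel $K(\cdot,y)$. Choose local $C^r$ coordinates $(h,t)\in\R^{m-j}\times\R^j$ in which $V$ depends only on $h$. By \eqref{lag}, the $t$-derivatives of $Z$ are real and orthogonal to the image of $dV$. They therefore span the orthogonal complement of that image in $\R^m$, which depends only on $h$. This proves the first assertion.

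Near a given $h_0$, choose $t_0,\dots,t_j$ so that the points $Z(h_0,t_i)$ are affinely independent. The vectors $Z(h,t_i)-Z(h,t_0)$ are of class $C^r$ in $h$ and span $dZ(K)$. Their lifts to the contact planes give a $C^r$ frame for $K(\cdot,y)$.
\end{proof}

\begin{lemma}\label{parallel}
Fix $x\in X$ and a nonzero $v\in T_xN_1$. If $y(t)$ is a $C^1$ curve in $Y$ with $v\in K(x,y(t))$ for all $t$, then $\Theta(\cdot,\dot y)=0$ along the curve.
\end{lemma}

\begin{proof}
We may assume that $t$ ranges over a compact interval and that $g(v,v)=1$. Write $a=a(x)$, and let $b(t)$ be the lift of $y(t)$ with $\langle a,b\rangle=-1$. Then $\tilde v=a_v+\langle a_v,b\rangle a$ is a unit vector orthogonal to $a$ and $b$. Define
$$c(s,t)=a+s\,\tilde v+\tfrac12s^2\,b .$$
For each $t$, the curve $s\mapsto[c(s,t)]$ is a contact curve with initial velocity $v$, and its Heisenberg projection based at $y(t)$ is a straight line. A contact curve is determined by its initial point and its projection. So Lemma \ref{ruled} shows that this curve stays in a leaf of $K(\cdot,y(t))$ until it reaches the boundary of a fixed compact ball about $x$ in $X$. As $c(s,t)\to a$ uniformly when $s\to0$, there is an $\varepsilon>0$ such that $[c(s,t)]\in X$ for all $|s|<\varepsilon$ and all $t$.

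The complex cone over $X$ is a $C^1$ submanifold of $\C^{n+1}$, whose tangent space at $c$ contains $\di_tc$ and $\C c$. With $\lambda=\langle a_v,\dot b\rangle$, we compute
$$\lim_{s\to0}s^{-2}(\di_tc-s\lambda c)=\tfrac12\dot b-\lambda\tilde v .$$
This vector is tangent to the cone at $a$, so it has real inner product with $a_w$ for every $w\in T_xN_1$. Since $\Omega(w,\dot y)=-\langle a_w,\dot b\rangle$, this means that
$$\tfrac12\Theta(w,\dot y)+\Theta(v,\dot y)\,g(v,w)=0 .$$
Taking $w=v$ gives $\Theta(v,\dot y)=0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
If $X\cup Y$ lies in an $\R$-sphere, we can choose lifts with $\zeta$ real, and then $\Theta=0$.

Conversely, let $D_\phi=0$ on $X\times Y$. For the moment, shrink $X$ and $Y$ to coordinate balls on whose product $H_\phi$ has constant corank $j\ge1$. Fix $x\in X$, and define
$$\Phi:Y\to T_x^*N_1,\qquad \Phi(y)=\im(e^{\ri\phi}\di_x\log\zeta).$$
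This is a $C^1$ map with $d\Phi(w)=H_\phi(\cdot,w)$. Locally it is a submersion onto a $C^1$ submanifold $\Lambda$ of dimension $m-j$, and $K(x,y)$ is the annihilator of $T_{\Phi(y)}\Lambda$.

Let $y(t)$ be a regular curve in a fiber of $\Phi$. Then $H_\phi(\cdot,\dot y)=0$ and $K(x,y(t))$ is constant, so Lemma \ref{parallel} gives $\Theta(\cdot,\dot y)=0$. If $\sin\phi\ne0$, these equations imply that $\Omega(\cdot,\dot y)=0$, which is impossible. Hence $\sin\phi=0$, and we may take $\phi=0$.

We claim that the spaces $K(x,y)$, $y\in Y$, span $T_xN_1$. If not, some nonzero covector $\nu$ annihilates them all, so that $\nu$ is tangent to $\Lambda$ everywhere. Writing $\Lambda$ as a graph over one of its tangent spaces, we see that it is locally invariant under translation in the direction $\nu$. Choose a $C^1$ curve with $\Phi(y(t))=\Phi(y(0))+t\nu$. The tangent spaces of $\Lambda$ are parallel along its image, so $K(x,y(t))$ is constant. Lemma \ref{parallel} now gives $\nu=\Theta(\cdot,\dot y)=0$, a contradiction.

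Near any point of $X$, the bundle $TN_1$ is therefore the sum of finitely many of the bundles $K(\cdot,y)$. If $X$ is of class $C^r$, then by Lemma \ref{ruled} its tangent spaces depend in a $C^r$ way on the point, so $X$ is of class $C^{r+1}$. By induction $X$ is smooth, and by symmetry so is $Y$. Theorem \ref{order}(b) now assigns an $\R$-sphere to each $(p,q)\in X\times Y$. This $\R$-sphere is determined by $p$ alone, and also by $q$ alone. It is therefore constant, and contains $X\cup Y$.

Finally, return to the original sets $X,Y$. We have found nonempty open subsets $X_0\subset X$ and $Y_0\subset Y$ lying in an $\R$-sphere $\Sph$. Apply the same argument to $X_0\times Y'$, where $Y'\subset Y$ is any nonempty open set. The resulting $\R$-sphere shares an open set with $\Sph$, so it equals $\Sph$. Thus $Y\cap\Sph$ is dense in $Y$, and $Y\subset\Sph$. Likewise $X\subset\Sph$.

The last assertion of the theorem follows from Proposition \ref{basic}.
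\end{proof}

\section{Hopf Tubes}
In this section all submanifolds are smooth.

\begin{cor}\label{oneconst}
Let $M$ be a connected oriented Hopf hypersurface in $\CH^n$ with $|\alpha|<2$. Suppose that some constant $\kappa$ is a principal curvature on $W^\perp$ at every point. Then $M$ is an open part of a tube over a totally geodesic $\RH^n$.
\end{cor}

\begin{proof}
By Proposition \ref{basic}, $M$ is locally parametrized by $\Psi$ over a product $X\times Y$ on which $D_{\phi-2\tau}=0$, with $\tau$ constant. By Theorem \ref{dense}, $X\cup Y$ lies in the $\R$-sphere of a real form $\F$. This $\R$-sphere is locally constant on $M$, hence constant. Also $\phi\neq0$, because $\Psi$ is an immersion.

Choose lifts in $\F$ with $\zeta<0$. Then $A$ and $B_0=e^{\ri\phi}B$ lie in $\F$, and
$$e^{\ri\phi/2}z=\cos\tfrac\phi2\,(A+B_0)+\ri\sin\tfrac\phi2\,(A-B_0).$$
The vectors $A\pm B_0$ are orthogonal, with squared norms $\mp\sec\phi$. So $[z]$ lies on the tube of radius $t$ over the corresponding $\RH^n$, where $\tanh t=|\tan(\phi/2)|$.
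\end{proof}

The restriction on $\alpha$ is needed. For example, the tube of radius $t$ over any complex submanifold of complex codimension at least two has the constant principal curvature $\coth t$.

\begin{cor}\label{tubes}
Let $F\subset\CH^n$ be a connected submanifold of real codimension at least two, whose tube of some radius $t>0$ is an immersed Hopf hypersurface. Then $F$ is a complex submanifold or an open part of a totally geodesic $\RH^n$.
\end{cor}

\begin{proof}
Orient the tube by its inward normal. It is connected, so $\alpha$ is constant \cite{KiSuh}. Let $\gamma$ be the geodesic whose initial velocity is a unit normal $\nu$ to $F$, and let $S_\nu$ be the shape operator of $F$. The tangent space of the tube consists of the values $Y(t)$ of the Jacobi fields orthogonal to $\gamma$ with
$$Y(0)\in TF,\qquad Y'(0)+S_\nu Y(0)\perp TF,$$
and the shape operator of the tube sends $Y(t)$ to $Y'(t)$. The Hopf condition says that, for every $\nu$, one such field is $h\,\JJ\gamma'$, where
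$$h(s)=\cosh2(s-t)+\tfrac\alpha2\sinh2(s-t).$$
If $h(0)=0$, then $\JJ\nu$ is normal for every $\nu$, and $F$ is complex.

Otherwise $\JJ\nu$ is tangent, and $h(0)S_\nu\JJ\nu=-h'(0)\JJ\nu$. The left side is even in $\nu$ and the right side is odd. So $h'(0)=0$, which gives $\alpha=2\tanh2t<2$. A normal vector $\nu'\perp\nu$ is also orthogonal to $\JJ\nu$. Extending it by parallel translation, we obtain a Jacobi field $\sinh s\,\nu'$, which shows that $\coth t$ is a principal curvature on $W^\perp$.

By Corollary \ref{oneconst}, our tube is an open part of a tube over $\RH^n$. Comparing the values of $\alpha$ shows that the radii and the inward normals agree. Following these normals for distance $t$ maps our tube onto $F$, and is an open map into $\RH^n$.
\end{proof}

\section*{Conclusion}
Corollary \ref{tubes} gives one answer to the question, raised in \cite{Ivey}, of how degenerations for small and large $\alpha$ compare. For large $\alpha$, a parallel family of Hopf hypersurfaces can collapse onto any complex submanifold. For small $\alpha$, it can collapse only onto an open part of $\RH^n$.

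We leave two finer questions open. For data that are only $C^1$ and $\alpha\ne0$, we have shown that $\Sigma$ is nowhere dense, but not that it has measure zero. For smooth data and $\alpha=0$, we have not found an explicit bound for the order of $D_0$ in terms of the order of contact with an $\R$-sphere.

\end{document}
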